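\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title{Birational Maps of Singular Del Pezzo Fibrations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

An elementary transformation of a ruled surface replaces one fiber by another without creating any singularity. Del Pezzo fibrations of small degree behave differently. Park \cite{Pa1} proved that, in degree $d\le 4$ and characteristic zero, the old fiber and the new one cannot both be nonsingular. He also gave examples where a fiber is replaced at the cost of terminal singularities. So one may ask exactly which singularities are needed. In this paper we answer this question for Gorenstein fibrations, in every degree and every characteristic.

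Let $\Oo$ be a discrete valuation ring, possibly of mixed characteristic, with parameter $t$, quotient field $K$ and algebraically closed residue field $k$. Put $T=\spec\Oo$. A \emph{del Pezzo fibration of degree $d$} is a flat projective Gorenstein $T$-scheme $X$ with $-K_X$ ample, whose generic fiber is a smooth del Pezzo surface of degree $d$ and whose special fiber $S_X$ is integral. The surface $S_X$ need not be normal. Our birational maps are defined over $T$ and are isomorphisms on the generic fibers.

A \emph{diagram} is a finite disjoint union of Dynkin diagrams of types $A$, $D$, $E$. The empty diagram is $A_0$. We write $\Sigma\subset\Gamma$ if $\Sigma$ is obtained from $\Gamma$ by deleting vertices. We say that $X$ is \emph{at worst $\Gamma$} if it is regular outside finitely many closed points, and these points have Du Val hyperplane sections whose diagrams together form a subdiagram of $\Gamma$. There are two basic instances. A complex Gorenstein terminal fibration, with singular points of types $c\Gamma_1,\dots,c\Gamma_n$, is at worst $\Gamma_1+\dots+\Gamma_n$. And if $S_X$ has only Du Val singularities, with diagram $\Gamma$, then $X$ is at worst $\Gamma$.

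\begin{Mthm}
For a degree $d$ and diagrams $\Gamma$, $\Gamma'$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every birational map $X\dashrightarrow Y$ of del Pezzo fibrations of degree $d$, with $X$ at worst $\Gamma$ and $Y$ at worst $\Gamma'$, is biregular.
\item[(2)] No pair $(\Sigma,\Sigma')$ in row $d$ below, taken in either order, satisfies $\Sigma\subset\Gamma$ and $\Sigma'\subset\Gamma'$.
\end{enumerate}
\[
\begin{array}{c|l}
d=1&(A_0,E_8),\ (A_1,E_7),\ (A_2,E_6),\ (D_4,D_4)\\
d=2&(A_0,E_6),\ (A_1,D_5),\ (3A_1,D_4),\ (A_2,A_5),\ (A_3,A_3)\\
d=3&(A_0,D_4),\ (A_1,A_4),\ (2A_1,A_3),\ (A_2,A_2)\\
d=4&(A_0,A_3),\ (A_1,A_1)\\
d=5&(A_0,A_1)\\
6\le d\le 9&(A_0,A_0)
\end{array}
\]
Moreover, each pair is realized by a non-biregular map whose two special fibers are Du Val surfaces with exactly these diagrams.
\end{Mthm}

A perfect residue field is reduced to our setting by strict henselization, so Park's theorem is contained in the case $\Gamma=\Gamma'=A_0$. The table gives much more. For instance, if $d\le3$ and $X$ is regular, then the map is biregular as soon as $Y$ has only isolated $cA$ points, however many and however deep they are.

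Let us compare this with earlier work. Benoist \cite{Be} treated smooth fibers of degrees $3$ and $4$ in all characteristics. For nonsingular complex total spaces, biregularity is due to Pukhlikov \cite{Pu} if $d=3$ and to Grinenko \cite[Theorem 4.1]{Gr2} if $d=1,2$. Singular complex fibrations of degree $1$ were studied in \cite{Gr1} and \cite{Pa2}. For Du Val fibers, the necessity of the first row follows from the thresholds computed in \cite{Pa2}.

For log terminal special fibers in characteristic zero there are two general criteria. Cheltsov \cite{Ch}, extending Park's argument, requires the sum of the two $\alpha$-invariants to exceed $1$. Blum and Xu \cite{BX} require one fiber to be K-stable and the other K-semistable. These do not yield the table. A nonsingular cubic surface has $\alpha\le\frac34$, while a cubic with an $A_5$ point has $\alpha=\frac14$ and is K-unstable (\cite{Ch}, \cite{OSS}). Neither criterion applies to this pair of fibers, but the Main Theorem does. On the other hand, both criteria allow non-Gorenstein points, about which we prove nothing.

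The idea of writing the map in diagonal form and working with weights comes from \cite{Co}, \cite{Ko}, \cite{Pu} and \cite{Gr1}. We establish this form in all characteristics in Section 2, and explain in Section 3 how to read singularities from it. Section 4 proves $(2)\Rightarrow(1)$. The examples of Section 5 prove the remaining assertions.

We end with some notation. A Du Val singularity is a rational double point. A hyperplane section at a closed point $P\in X$ is $\spec\Oo_{X,P}/(h)$ with $h\in\mm_P$. For a connected diagram $\Sigma$, we write $P\succeq\Sigma$ if $X$ is singular at $P$ and the diagram of every Du Val hyperplane section at $P$ contains $\Sigma$.

\section{Diagonal form of birational maps.}

Let $S$ be an integral projective Gorenstein surface over $k$ with $-K_S$ ample, $K_S^2=d$ and $\chi(\Oo_S)=1$. We use the following facts, proved in \cite[\S4]{HW} for normal $S$ and in \cite[Corollary 4.10]{Re} otherwise. We have $H^1(S,-nK_S)=0$ for all $n$. For $d=1$ and $d=2$, the anticanonical ring is that of a sextic in $\PP(1,1,2,3)$ and of a quartic in $\PP(1,1,1,2)$, respectively, missing the singular points of the ambient space. For $d\ge3$, it is the coordinate ring of a surface of degree $d$ in $\PP^d$, whose ideal is generated by quadrics if $d\ge4$. For $d=4$, two quadrics suffice.

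These facts apply to $S_X$, since $\chi$ is constant in flat families. By the vanishing, generators and relations lift to $\bigoplus_n H^0(X,-nK_X)$. Let $x_0,\dots,x_d$ be the generators of degree one. Then $X$ is given by
\begin{align*}
F&=w^2+a_1zw+a_3w-z^3-a_2z^2-a_4z-a_6 &&\text{if } d=1,\\
F&=w^2+a_2w+a_4 &&\text{if } d=2,
\end{align*}
where $a_i\in\Oo[x]$ is a form of degree $i$. It is given by a cubic $F$ if $d=3$, and by two quadrics $F_1,F_2$ if $d=4$. For a second fibration $Y$ we write $y_i,z',w',b_i,G,G_j$.

\begin{Prop}\label{diag}
Let $\phi:X\dashrightarrow Y$ be a birational map of del Pezzo fibrations of degree $d\le4$. For suitable coordinates and equations, $\phi$ is given by
\[x_i=t^{\alpha_i}y_i,\qquad 0=\alpha_0\le\alpha_1\le\dots\le\alpha_d=l,\]
together with $z=t^{2e}z'$, $w=t^{3e}w'$ if $d=1$, and $w=t^ew'$ if $d=2$, where $e\in\mathbb{Z}$. Under this substitution, $F=t^mG$ if $d\le3$, and $F_j=t^{m_j}G_j$ if $d=4$.
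\end{Prop}

\begin{proof}
The map identifies the two anticanonical rings over $K$. We may rescale this identification by $c^n$ in degree $n$, for any $c\in K^*$. The theory of elementary divisors then gives $x_i=t^{\alpha_i}y_i$. Applied to the two lattices of equations, it also finishes the cases $d=3,4$.

Let $d=1$. After rescaling $z',w'$ by units, we have
\[z=Z+r,\qquad w=W+sZ+q,\qquad Z=t^{2e}z',\quad W=t^{3e}w',\]
where $s,r,q\in K[x]$ have degrees $1,2,3$. Call a form of degree $j$ \emph{$X$-integral} if it lies in $\Oo[x]$, and \emph{$Y$-integral} if it lies in $t^{je}\Oo[y]$. Both properties are tested term by term. Call a term \emph{bad} if it has neither property. We may apply substitutions of the above triangular shape to $(z,w)$ with $X$-integral coefficients, and to $(Z,W)$ with $Y$-integral ones. Treating first $s,r$ and then $q$, we arrange that all their terms are bad. We claim that then $s=r=q=0$.

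Suppose not. Choose small positive real numbers $\eta_i$ which, together with $1$, are linearly independent over $\mathbb{Q}$. Consider the valuation
\[\nu\Big(\sum c_Ix^I\Big)=\min_I\,(\ord c_I+\eta\cdot I).\]
It is nonnegative on $\Oo[x]$ and negative on bad terms. Hence
\[\rho=\min\{\nu(s),\nu(r)/2,\nu(q)/3\}<0.\]
Rewrite $F$ in $Z,W$. Its coefficients $t^{ie}b_i$, for $i=1,2,3,4,6$, are equal to
\[2s,\qquad 3r-s^2,\qquad 2q,\qquad 3r^2-2sq,\qquad r^3-q^2\]
up to terms involving some $a_j$, and those terms have $\nu>i\rho$. In a domain of any characteristic, these five expressions vanish together only if $s=r=q=0$. Applying this to the graded ring of $\nu$, we find $i$ with $\nu(t^{ie}b_i)=i\rho$. By the choice of $\eta$, the term of least value in $t^{ie}b_i$ has its vector $(\ord c_I,I)$ proportional to that of a bad term. So it is not $Y$-integral, which is absurd.

For $d=2$ we have $w=t^ew'+q$, and we define $Y$-integrality by $t^{je/2}\Oo[y]$. The same argument applies to $t^{2e}b_4=q^2+a_2q+a_4$.
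\end{proof}

Note that $m=6e$ if $d=1$, and $m=2e$ if $d=2$. We give $t$ the weight $1$. To each coordinate of $X$ we give, as its weight, the exponent of $t$ attached to it in Proposition~\ref{diag}. If this coordinate has degree $j$ and weight $a$, then the corresponding coordinate of $Y$ gets weight $jl-a$. From now on, a \emph{term} is a unit times a monomial in $t$ and the coordinates. Then
\[\text{all terms of $F$ have weight}\ge m,\qquad \text{all terms of $G$ have weight}\ge m',\]
where $m'=l\deg F-m$. For $d=4$ the same holds with $m_j$ and $m_j'=2l-m_j$. This description is symmetric in $X$ and $Y$.

Let $J_X$ be the ideal generated by $t$ and the coordinates of positive weight, and let $\Lambda_X$ be its zero locus. Define $J_Y$ and $\Lambda_Y$ likewise. Let $P$ be the closed point at which only $x_0$ is nonzero, and $Q$ the closed point at which only $y_d$ is nonzero.

\begin{Lem}\label{start}
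Let $d\le3$, and let $X$ and $Y$ have isolated singularities. If $m>l$, then $\alpha_1>0$ and $P$ is a singular point of $X$. If $m'>l$, then $\alpha_{d-1}<l$ and $Q$ is a singular point of $Y$. If $\phi$ is not biregular, then $\max\{m,m'\}>l$.
\end{Lem}

\begin{proof}
If $m>l$, then every generator of $J_X$ has weight less than $m$, so $F\in J_X^2$. Thus $X$ is singular along $\Lambda_X$, which must be a point. The second statement is symmetric. Finally, $m+m'=l\deg F\ge3l$. So $m,m'\le l$ forces $l=m=0$, and then $\phi$ is biregular.
\end{proof}

\section{Lower bounds on cDV singularities.}

Let $(R,\mm)$ be a regular local ring with residue field $k$. For $u,v\in\mm$, put
\begin{align*}
I(A_n)&=(u,v)^2+(u,v)\mm^{\lceil (n+1)/2\rceil}+\mm^{n+1}\qquad(1\le n\le5),\\
I(D_4)&=(u^2)+\mm^3,\\
I(D_5)&=(u^2)+u\mm^2+v^2\mm+\mm^4,\\
I(E_6)&=(u^2,v^3)+u\mm^2+\mm^4,\\
I(E_7)&=(u^2,v^3)+uv\mm+v^2\mm^2+u\mm^3+v\mm^3+\mm^5,\\
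I(E_8)&=(u^2,v^3)+uv\mm+v^2\mm^2+u\mm^3+v\mm^4+\mm^5.
\end{align*}

\begin{Lem}\label{type}
Suppose that $\Oo_{X,P}=R/(f)$ with $\dim R=4$, and that $f\in I(\Sigma)$ for some $u,v\in\mm$. Then $P\succeq\Sigma$.
\end{Lem}

\begin{proof}
Since $f\in\mm^2$, the point is singular, and an element $h$ defining a Du Val section is not in $\mm^2$. Replacing $R$ by $R/(h)$, we may assume that $\dim R=3$ and that $R/(f)$ is Du Val.

We recall the following, valid in all characteristics \cite[\S24]{Li}. The tangent conic is smooth for $A_1$, a pair of distinct lines for $A_n$ with $n\ge2$, and a double line otherwise. The blow-up of the closed point is normal, with singularities given by
\[A_n\to A_{n-2},\quad D_4\to3A_1,\quad D_n\to A_1+D_{n-2}\ (n\ge5),\]
\[E_6\to A_5,\quad E_7\to D_6,\quad E_8\to E_7,\]
where $D_3=A_3$. The tangent conic settles the cases $\Sigma=A_1,A_2,D_4$.

In the other cases, $f$ lies in $I(A_3)$ or $I(D_5)$. If $u,v$ were dependent modulo $\mm^2$, then $f$ would lie in $\mm^3$, or in $((x)+\mm^2)^2$ for some $x\in\mm$. Then the multiplicity would exceed two or the blow-up would not be normal. So there are regular parameters $u,v,s$. Put $u=su_1$, $v=sv_1$, and consider $f_1=f/s^2$ at the origin of this chart.

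Let $f\in I(D_5)$. The singular points of the blow-up are the zeros, on the exceptional line, of the cubic part of $f$ modulo $u$. This cubic is divisible by $v^2$, which excludes $D_4$. If $f\in I(E_6)$, it is divisible by $v^3$, which excludes every $D_n$. Next, $I(E_8)\subset I(E_7)\subset I(E_6)$. If $f\in I(E_7)$, then $f_1\in I(D_4)$, which excludes $E_6$. If $f\in I(E_8)$, then $f_1\in I(E_6)$ for the pair $(u_1,s)$, which leaves only $E_8$.

Let $f\in I(A_n)$ with $n=3,4,5$. Then $f_1\in I(A_{n-2})$, and this settles the singularities of type $A$ by induction. Otherwise we may choose the generators of $(u,v)$ so that the tangent conic is $u^2=0$. For $n=3$ there is nothing more to prove. For $n=4$ we have $f\in I(D_5)$, and $A_4\subset D_5$. For $n=5$ we have $f_1\in I(D_4)$, so the diagram is $E_7$, $E_8$ or $D_r$ with $r\ge6$. Each of these contains $A_5$.
\end{proof}

In particular, $f\in u\mm+\mm^3$ implies $P\succeq A_2$.

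\section{Proof of main theorem.}

Let $\phi:X\dashrightarrow Y$ be a non-biregular birational map, with $X$ at worst $\Gamma$ and $Y$ at worst $\Gamma'$. We must find a pair from the table. There is nothing to do for $d\ge6$. We keep the notation of Section 2 and use Lemma~\ref{type} throughout. If $d\le3$, we order $X$ and $Y$ so that $m\le m'$. By Lemma~\ref{start}, we then have $m'>l>\alpha_{d-1}$, and $Q$ is singular.

\medskip\noindent\textbf{Degree 1.}
The computation is the one familiar from Tate's algorithm. Put $\theta=e/l\le\frac12$. The form $a_i$ has weight at least $ie$, while $t$ and $x_1$ have weights at most $l$. So $a_i$ vanishes at $P$ to order at least $i\theta$. Likewise, $b_i$ vanishes at $Q$ to order at least $i(1-\theta)$. Let $\tau$ denote $\theta$ at $P$ and $1-\theta$ at $Q$. Taking $(u,v)=(w,z)$ or $(w',z')$, we get the following bounds.
\[
\begin{array}{c|c|c}
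&\text{orders for } i=1,2,3,4,6\text{ at least}&\text{the point is}\\ \hline
\tau>1/6&1,1,1,1,2&\succeq A_1\\
\tau>1/3&1,1,2,2,3&\succeq D_4\\
\tau>1/2&1,2,2,3,4&\succeq E_6\\
\tau>2/3&1,2,3,3,5&\succeq E_7\\
\tau>3/4&1,2,3,4,5&\succeq E_8
\end{array}
\]
If $\theta=\frac13$, then $m=2l$, the weights of $w,x_1$ are $l$, and those of $t,z$ are smaller. So $F\in(w,x_1)^2+\mm^3$ and $P\succeq A_2$. The cases $\theta<\frac14$, $\frac14\le\theta<\frac13$, $\theta=\frac13$ and $\frac13<\theta\le\frac12$ therefore give the four pairs of the first row, in order.

\medskip\noindent\textbf{Degree 2.}
Suppose first that $m=m'=2l$. Then $0<\alpha_1<l$. The weights of $w,x_2$ are $l$, and those of $t,x_1$ are at most $\alpha_1$. Hence, at $P$,
\[F\in(w,x_2)^2+(w,x_2)\mm^{\lceil l/\alpha_1\rceil}+\mm^{\lceil 2l/\alpha_1\rceil}.\]
So $P\succeq A_2$ always, $P\succeq A_3$ if $\alpha_1<2l/3$, and $P\succeq A_5$ if $\alpha_1\le l/3$. The same holds for $Q$, with $l-\alpha_1$ in place of $\alpha_1$. We get $(A_3,A_3)$ if $l/3<\alpha_1<2l/3$, and $(A_2,A_5)$ otherwise.

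Now let $m<2l<m'$. At $Q$ we have
\[G\equiv w'^2+c \mod w'\mm^2+\mm^4,\]
where $c$ is a cubic form in $t,y_1,y_0$. Thus $Q\succeq D_4$. These three parameters have weights $1\le l-\alpha_1\le l$, and the terms of $c$ have weight at least $4l-m$. One of the following three cases occurs.

(a) $m<l+\alpha_1$. Then $c$ is a multiple of $y_0^3$, and we get $(A_0,E_6)$.

(b) $m=l$ and $\alpha_1=0$. Since $l=2e\ge2$, we have $c=c(y_0,y_1)$ and $F\equiv x_2c(x_0,x_1)$ modulo $J_X^2$. So $X$ is singular at each zero of $c$ on the line $\Lambda_X$. If $c$ has three distinct zeros, we get $(3A_1,D_4)$. Otherwise $c$ is divisible by the square of a linear form, and we get $(A_1,D_5)$.

(c) $m>l$. Then $P$ is singular and $\alpha_1>0$. If $m<l+2\alpha_1$, then $y_0^2$ divides $c$, and we get $(A_1,D_5)$. If $m\ge l+2\alpha_1$, then $wx_1$, $x_2x_1$ and $x_1^3$ have weights less than $m$. Hence $F\in I(A_3)$ at $P$ for the pair $(w,x_2)$. As $A_3\subset D_4$, we get $(A_3,A_3)$.

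\medskip\noindent\textbf{Degree 3.}
We may assume that no point of $X$ or $Y$ is $\succeq D_4$, and that $X$ and $Y$ do not both have a point $\succeq A_2$. Then $G$ has a quadratic term at $Q$ other than $y_0^2$. So $m'\le\wt(y_0y_1)=2l-\alpha_1$, that is,
\begin{equation}\label{cubic}
m\ge l+\alpha_1.
\end{equation}

Suppose that $m=l$, so that $\alpha_1=0$. The surface $S_X$ contains $\Lambda_X$ but no plane, so $0<\alpha_2<l$. The quadratic part of $G$ at $Q$ is then a form $q(y_0,y_1)$. Thus $Q\succeq A_2$, and $q$ has two distinct zeros because $Q\not\succeq D_4$. Since $F\equiv x_3q(x_0,x_1)$ modulo $J_X^2$, there are two singular points of $X$ on the line $\Lambda_X$. If $2\alpha_2<l$, then $F\in x_3\mm+\mm^3$ at these points, and they would be $\succeq A_2$. Therefore $t$ and $y_2$ have weights at most $l/2$. As $m'=2l$, we have $G\in I(A_3)$ for the pair $(y_0,y_1)$. We get $(2A_1,A_3)$.

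Suppose that $m>l$. Then $P$ and $Q$ are both singular, and $0<\alpha_1\le\alpha_2<l$. The proof of \eqref{cubic} used $m'>l$ but not $m\le m'$. So we may exchange $X$ and $Y$, if necessary, and assume that $P\not\succeq A_2$. Then $F$ lies neither in $x_3\mm+\mm^3$ nor in $(x_2,x_3)^2+\mm^3$. This gives $m\le2\alpha_2$ and $m\le l+\alpha_1$. By \eqref{cubic},
\[\wt(t)\le\wt(y_2)\le\tfrac12\wt(y_1),\qquad m'=2l-\alpha_1>2\wt(y_1).\]
Write $G=y_0v+r$ at $Q$, where $r$ does not involve $y_0$. These inequalities show that $r\in\mm\,((y_1)+\mm^2)^2$. Since $Q\not\succeq D_4$, the linear part of $v$ is $c_0y_0+c_1y_1$ with $c_1\ne0$. Hence $y_1\in(y_0,v)+\mm^2$, and $G\in I(A_4)$ for the pair $(y_0,v)$. We get $(A_1,A_4)$.

\medskip\noindent\textbf{Degree 4.}
If $X$ and $Y$ are both singular, we get $(A_1,A_1)$. So assume that $X$ is regular. We will show that $Q\succeq A_3$. We have $l>0$, and we may assume that $m_1\le m_2$.

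A point of $S_Y$ with $y_0\ne0$ is sent by $\phi^{-1}$ into $X\cap\Lambda_X$. Since $X$ is regular there, $F_2\notin J_X^2$, and so $m_2\le l$. Hence $m_j'\ge l$ and $\Lambda_Y\subset S_Y$. As $S_Y$ contains no plane, $\alpha_2<l$.

Suppose that $m_1=l$. Then also $\Lambda_X\subset S_X$, so $\alpha_2>0$ and $l\ge2$. Let $a$ and $b$ be the numbers of the $x_i$ of weights $0$ and $l$, so that $b\le 2$. Modulo $J_X^2$, each $F_j$ is bilinear in these two groups of variables. The condition $\lambda_1F_1+\lambda_2F_2\in\mm_p^2$ on a point $(\lambda,p)\in\PP^1\times\Lambda_X$ therefore consists of $b$ equations of bidegree $(1,1)$. They have no solution because $X$ is regular. So $b>\dim(\PP^1\times\Lambda_X)=a$, which means $a=1$ and $b=2$. But then $G_1,G_2\in(y_0)+J_Y^2$, and $Y$ is singular along the line $\Lambda_Y$. This is a contradiction.

Thus $m_1<l$, and $G_1\in J_Y^2$. So $\Lambda_Y$ is the singular point $Q$, and $\alpha_3<l$. Since $Q$ has embedding dimension $4$, we have $G_2\notin\mm_Q^2$, and hence $m_2=l$. We claim that
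\begin{equation}\label{quartic}
l\le2\alpha_3,\qquad m_1\le\alpha_3,\qquad m_1<\alpha_1+\alpha_3.
\end{equation}
The first inequality holds because $F_2$ is not divisible by $x_4$ modulo $t$. It shows that $\alpha_3\ge1$ and $l\ge2$. If the second failed, then $F_1,F_2\in(x_4)+\mm_P^2$, and $X$ would be singular at $P$. If the third failed, then $\alpha_1=0$ and $m_1=\alpha_3>0$. In this case $\Lambda_X$ has positive dimension and lies on $X$, and $F_2\equiv x_4L$ modulo $J_X^2$ for a linear form $L$. So $X$ would be singular at a zero of $L$ on $\Lambda_X$. This proves \eqref{quartic}.

The linear part of $G_2$ at $Q$ involves only the $y_i$ of weight $l$. We may assume that it involves $y_0$. Then $R=\Oo_{\PP^4_T,Q}/(G_2)$ is regular with parameters $t,y_3,y_2,y_1$, listed by increasing weight. In $R$, the element $y_0$ is a combination of monomials of weight at least $l$ in these parameters. Hence $G_1$ is a combination of such monomials of weight at least $m_1'=2l-m_1$. By \eqref{quartic},
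\[\wt(y_1y_3)<m_1',\qquad \wt(y_3^3)\le m_1'.\]
If the last inequality is strict, then $G_1\in I(A_3)$ for the pair $(y_1,y_2)$, as required.

Otherwise $l=2\alpha_3$. If $\alpha_2<\alpha_3$, then $F_2\equiv x_4L(x_0,x_1,x_2)$ modulo $(t,x_3,x_4)^2$. The linear space $t=x_3=x_4=L=0$ has positive dimension, so it meets $F_1=0$, and $X$ is singular there. Therefore $\alpha_2=\alpha_3$, and $\wt(y_1y_2)<m_1'$. It follows that $G_1\in(y_1^2)+\mm^3$. So $Q\succeq D_4$, and again $Q\succeq A_3$.

\medskip\noindent\textbf{Degree 5.}
Suppose that $X$ and $Y$ are both regular. We will derive a contradiction by projecting to degree $4$. We may assume that $\Oo$ is complete.

First we show that $S_X\subset\PP^5$ is normal. If not, it is singular along a curve $C$. A general hyperplane section is an integral curve of arithmetic genus one, so it has at most one singular point. Hence $C$ is a line. Consider the sequence of conormal bundles
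\[0\to N^\vee_{X/\PP^5_T}|_C\to N^\vee_{C/\PP^5_T}\to N^\vee_{C/X}\to0.\]
The element $t$ is a nonzero section of the middle term. It vanishes in the last term because $S_X$ is singular along $C$. So $N^\vee_{X/\PP^5_T}(2)|_C$ has a summand of degree at least $2$. But this bundle has degree $6-5=1$, and it is globally generated because $X$ is cut out by quadrics. This is impossible.

By \cite{HW}, the normal surface $S_X$ is either Du Val or a cone over an elliptic quintic. The vertex of such a cone has embedding dimension $5$, so it cannot lie on a regular threefold. Thus $S_X$ is Du Val, and it contains only finitely many lines.

By Hensel's lemma, there is a section of $X$ through a smooth point of $S_X$ which lies on no line. Its generic point lies on no line of the geometric generic fiber. It also defines a section of $Y$, which passes through a smooth point of $S_Y$ because $Y$ is regular. For $V=X,Y$, let $\widetilde V$ be the blow-up of this section, and let $\pi:\widetilde V\to\PP^4_T$ be the projection from it. Then $\widetilde V$ is regular and $\pi^*\Oo(1)=\Oo(-K_{\widetilde V})$.

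Since $V$ is cut out by quadrics, each nonempty scheme-theoretic fiber of $\pi$ is a reduced point or the proper transform of a line through the center. There is no such line for $X$. There are at most two for $Y$, as they lie in a tangent plane of $S_Y$. So $\pi$ is a closed embedding off these lines. The image of the generic fiber is a smooth intersection of two quadrics. The image of the special fiber is an integral quartic surface spanning $\PP^4_k$, so it is the complete intersection of any two independent quadrics containing it. Hence $V'=\pi(\widetilde V)$ is a del Pezzo fibration of degree $4$, and $X'$ is regular.

Let $C\subset\widetilde Y$ be a contracted line, with image $p$. Its conormal bundle has rank $2$ and degree $2$, and it is generated by $\mm_p$. A general $h\in\mm_p$ thus gives a nowhere vanishing section of it. So the surface $h=0$ in $\widetilde Y$ is regular along $C$, and $C^2=-2$ on it. The ring $\Oo_{Y',p}/(h)$ is Cohen--Macaulay and regular off $p$, so it is normal. It is therefore a singularity of type $A_1$.

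Thus $Y'$ is at worst $2A_1$. By the case of degree $4$, the map $X'\dashrightarrow Y'$ is biregular. Then $\phi$ is an isomorphism in codimension one. It identifies the anticanonical rings over $\Oo$, so it is biregular. This contradiction gives the pair $(A_0,A_1)$, and completes the proof of $(2)\Rightarrow(1)$.\qed

\begin{Cor}
Let $X$ and $Y$ be del Pezzo fibrations of degree $d\le4$, at worst $\Gamma$ and $\Gamma'$, where $\Gamma,\Gamma'$ satisfy {\rm(2)}. If their generic fibers have Picard rank one and are birational over $K$, then $X\cong Y$ over $T$.
\end{Cor}

\begin{proof}
Birational del Pezzo surfaces of Picard rank one and degree $d\le4$ are isomorphic. This is due to Manin and Iskovskikh for $d\le3$ over perfect fields, and the general statement is in \cite[\S1]{ST}. The Main Theorem applies to such an isomorphism.
\end{proof}

\section{Examples.}

We now realize every pair of the table over every $\Oo$. For $d\le4$, the two special fibers will be deformations, in opposite directions, of one surface with a $\mathbb{G}_m$-action. The same picture underlies \cite{BX}. Some of the maps are known. In particular, the pair $(A_0,D_4)$ in degree $3$ goes back to \cite{Co} and \cite{Ko}, and further examples are in \cite{Pa1} and \cite{Gr2}.

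\begin{Lem}\label{glue}
Let $d\le4$, and fix integer weights on the coordinates. Let $F^0$, $F^+$, $F^-$ be forms over $k$ whose monomials have weights equal to, greater than, and less than $m$, respectively. (For $d=4$, each is a pair of quadrics, and $m=(m_1,m_2)$.) Suppose that
\[S^+=\{F^0+F^+=0\},\qquad S^-=\{F^0+F^-=0\}\]
are normal del Pezzo surfaces of degree $d$, embedded as in Section 2. Then there are del Pezzo fibrations with $S_X=S^+$ and $S_Y=S^-$ which are related by the diagonal map with these weights.
\end{Lem}

\begin{proof}
For every monomial $\mu$ of the relevant degree, lift its coefficient in $F^0+F^++F^-$ to $c_\mu\in\Oo$. Put
\[F=\sum_\mu t^{\max\{0,\,m-\wt\mu\}}c_\mu\,\mu,\qquad G=\sum_\mu t^{\max\{0,\,\wt\mu-m\}}c_\mu\,\mu.\]
These equations have the required reductions, and the diagonal substitution turns $F$ into $t^mG$. The possible lifts give a Zariski dense set of equations over $K$, so the generic fiber can be made smooth.
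\end{proof}

\begin{Ex}\label{list}
In the table below, $q,q'$ are general quadratic forms and $c$ is a general cubic form. The coordinates are ordered as $(x_0,x_1,z,w)$ for $d=1$, and as $(x_0,x_1,x_2,w)$ for $d=2$.
\[
\begin{array}{c|c|c|l}
d&(\Sigma,\Sigma')&\text{weights}&F^0\\ \hline
1&(A_0,E_8)&0,6,2,3&w^2+z^3+x_0^5x_1\\
 &(A_1,E_7)&0,4,2,3&w^2+z^3+zx_0^3x_1\\
 &(A_2,E_6)&0,3,2,3&w^2+z^3+wx_0^2x_1\\
 &(D_4,D_4)&0,2,2,3&w^2+c(z,x_0x_1)\\ \hline
2&(A_0,E_6)&0,1,4,2&w^2+wx_1^2+x_0^3x_2\\
 &(A_1,D_5)&0,1,3,2&w^2+wx_1^2+x_0^2x_1x_2\\
 &(3A_1,D_4)&0,0,2,1&w^2+x_2c(x_0,x_1)\\
 &(A_2,A_5)&0,2,3,3&w^2+wx_0x_2+x_0x_1^3\\
 &(A_3,A_3)&0,1,2,2&q(w,x_1^2)+wx_0x_2\\ \hline
3&(A_0,D_4)&0,1,1,3&x_0^2x_3+c(x_1,x_2)\\
 &(A_1,A_4)&0,1,2,3&x_0x_1x_3+x_0x_2^2+x_1^2x_2\\
 &(2A_1,A_3)&0,0,1,2&x_3q(x_0,x_1)+x_0x_2^2\\
 &(A_2,A_2)&0,1,1,2&x_0x_1x_3+c(x_1,x_2)\\ \hline
4&(A_0,A_3)&0,1,1,2,3&x_0x_3+x_1x_2,\ \ x_0x_4+x_3(x_1+x_2)\\
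 &(A_1,A_1)&0,1,1,1,2&q(x_1,x_2,x_3),\ \ x_0x_4+q'(x_1,x_2,x_3)
\end{array}
\]
Let $S^0=\{F^0=0\}$. In every characteristic, the Jacobian criterion shows that $S^0$ is smooth outside $\Lambda_X\cup\{Q\}$. On the charts $x_i=1$ with $\alpha_i=0$, one reads off that its singular points on $\Lambda_X$ have diagram $\Sigma$. On the chart $x_d=1$, one reads off a point of type $\Sigma'$ at $Q$.

Take $F^+$ and $F^-$ general. On the chart $x_d=1$, the equation of $S^+$ has general constant and linear terms, so $S^+$ is smooth there by Bertini's theorem. (For $d=4$, first eliminate $x_0$ by the second equation.) If $\Sigma\ne A_0$, the same argument shows that $S^-$ is smooth on the charts $x_i=1$ with $\alpha_i=0$.

Multiply each coordinate of weight $a$ by $s^{-a}$ and let $s\to0$. This degenerates $S^+$ to $S^0$, and every singular point of $S^+$ tends to a singular point of $S^0$. The limit is not $Q$, because $x_d=0$ at the singular points of $S^+$. So the singularities of $S^+$ are deformations of the configuration $\Sigma$. Using the opposite action, we see that those of $S^-$ are deformations of $\Sigma'$. By simultaneous resolution \cite{Ar}, the surfaces $S^+$ and $S^-$ are Du Val, and their root systems embed in those of $\Sigma$ and $\Sigma'$, respectively.

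The map given by Lemma~\ref{glue} contracts $S_X$ to $Q$, so it is not biregular. By Section 4, the diagrams of $S^+$ and $S^-$ contain a pair of row $d$. No pair in a row embeds in another one, even as a pair of root systems. Hence these diagrams are exactly $\Sigma$ and $\Sigma'$.
\end{Ex}

\begin{Rmk}
For $d\le4$, the table does not improve if we restrict to Mori fibrations. Let $\Oo=\mathbb{C}[t]_{(t)}$. In Lemma~\ref{glue}, lift each coefficient $c$ to $c+t(c'+c''t)$ with $c',c''\in\mathbb{C}$ general. Marked del Pezzo surfaces form an irreducible family. So, by Bertini's irreducibility theorem, the Galois group of $K$ acts on the geometric Picard group through the whole Weyl group. The Picard group of the generic fiber is then generated by the canonical class. Hence $X$ and $Y$ are factorial, of relative Picard rank one.
\end{Rmk}

\begin{Ex}
Let $X$ be the blow-up of $\PP^2_T$ along the three coordinate sections and $[1,1,1]$. Let $Y$ be the anticanonical model of the blow-up along the three coordinate sections and $[1,1,t]$. The special fiber of the latter blow-up is a weak del Pezzo surface with a single $(-2)$-curve. On it $H^1(-nK)=0$ for $n\ge0$, so $S_Y$ is its anticanonical model, a quintic with one point of type $A_1$. The map $[x,y,z]\mapsto[x,y,tz]$ identifies the generic fibers. This realizes $(A_0,A_1)$ in degree $5$.
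\end{Ex}

\begin{Ex}
For $6\le d\le9$, let $S$ be a smooth toric del Pezzo surface of degree $d$ over $\mathbb{Z}$, and let $\lambda$ be a nontrivial one-parameter subgroup of its torus. Then $\lambda(t)$ is a birational self-map of $S\times T$ which contracts the special fiber. This realizes $(A_0,A_0)$, and the proof of the Main Theorem is complete.
\end{Ex}

{\footnotesize
\begin{thebibliography}{OSS}
\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974), 330--348.
\bibitem[Be]{Be} O. Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, arXiv:1111.1582.
\bibitem[BX]{BX} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019), 609--656.
\bibitem[Ch]{Ch} I. Cheltsov, \emph{On singular cubic surfaces}, Asian J. Math. 13 (2009), 191--214.
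\bibitem[Co]{Co} A. Corti, \emph{Del Pezzo surfaces over Dedekind schemes}, Ann. of Math. 144 (1996), 641--683.
\bibitem[Gr1]{Gr1} M. Grinenko, \emph{Gorenstein models of del Pezzo surfaces of degree 1 over Dedekind schemes}, arXiv:math/0003153.
\bibitem[Gr2]{Gr2} M. Grinenko, \emph{Birational models of del Pezzo fibrations}, arXiv:math/0209394.
\bibitem[HW]{HW} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981), 319--330.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997), 17--27.
\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.
\bibitem[OSS]{OSS} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016), 127--172.
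\bibitem[Pa1]{Pa1} J. Park, \emph{Birational maps of del Pezzo fibrations}, J. Reine Angew. Math. 538 (2001), 213--221; arXiv:math/9912076.
\bibitem[Pa2]{Pa2} J. Park, \emph{A note on del Pezzo fibrations of degree 1}, arXiv:math/0104134.
\bibitem[Pu]{Pu} A. V. Pukhlikov, \emph{Fiber-wise birational correspondences}, Math. Notes 68 (2000), 103--112.
\bibitem[Re]{Re} M. Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. 30 (1994), 695--727.
\bibitem[ST]{ST} C. Shramov and A. Trepalin, \emph{Birational geometry of del Pezzo surfaces of degree 4}, arXiv:2512.19660.
\end{thebibliography}}

\end{document}
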